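\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\pset}{\mathcal P}
\newcommand{\prop}{\mathscr P}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\p}{\mathbb P}
\newcommand{\q}{\mathbb Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\her}[1]{H_{{#1}^+}}
\newcommand{\mless}{\mathrel{\vartriangleleft}}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\ot}{ot}

\title{Ramsey-like ranks under cover and approximation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carmody, Gitman and Habi\v c assigned a Mitchell-like rank to Ramsey, strongly Ramsey and super Ramsey cardinals. We give a short proof of their theorem that extensions with the cover and approximation properties do not increase this rank. The proof expresses a lower bound on the rank of $\kappa$ as the positivity of one subset of $\kappa$, and shows that positivity passes to the inner model. For Ramsey cardinals it removes the hypothesis that no countable sequences are added, which answers a question of theirs. The original statement needs one correction: it holds for ranks up to the $\kappa^+$ of the inner model, and we show that it can fail beyond that point.
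\end{abstract}

\maketitle

\section{Introduction}

The Mitchell order \cite{Mit74} compares two normal measures on $\kappa$ by asking whether one belongs to the ultrapower by the other. Its height records how strongly measurability reflects below $\kappa$. Hamkins \cite{Ham03} showed that an extension with the $\delta$-cover and $\delta$-approximation properties has no new measurable cardinals above $\delta$, and his theorem also implies that Mitchell ranks above $\delta$ do not go up (see \cite[Lemma~9]{Car26}).

Carmody, Gitman and Habi\v c \cite{CGH} developed a parallel theory for Ramsey, strongly Ramsey and super Ramsey cardinals. Let $\prop$ be one of these three properties. It is characterized by \emph{$\prop$-measures}: ultrafilters $U$ on the subsets of $\kappa$ in a model $M_U$ of size $\kappa$, with ultrapower $N_U$ (see Section~\ref{sec:prelim}). Such a $U$ is \emph{$A$-good} if $A\in M_U$. A \emph{witness collection} is a set of $\prop$-measures with an $A$-good member for each $A\subseteq\kappa$, and $\kappa$ has $\prop$ exactly when a witness collection exists \cite{Mit79,Git11}.

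\begin{definition}[\cite{CGH}]\label{def:order}
For witness collections $\U$ and $\W$, the \emph{M-order} relation $\U\mless\W$ holds if:
\begin{enumerate}
\item whenever $W\in\W$ and $A\in\pset(\kappa)\cap N_W$, some $U\in\U\cap N_W$ is an $A$-good $\prop$-measure in the sense of $N_W$;
\item each member of $\U$ lies in $N_W$ for some $W\in\W$.
\end{enumerate}
The rank of $\U$ in this well-founded relation is $o_\prop(\U)$. The \emph{M-rank} $o_\prop(\kappa)$ is the supremum of the ordinals $o_\prop(\U)+1$.
\end{definition}

Thus $o_\prop(\kappa)>0$ if and only if $\kappa$ has $\prop$. The rank is always at most $\kappa^+$. Our aim is a short proof of the following theorem.

\begin{theorem}\label{th:main}
Let $V\subseteq V'$ have the $\delta$-cover and $\delta$-approximation properties, where $\delta$ is regular in $V'$, and let $\kappa>\delta$. For each of the three properties $\prop$,
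\[
o_\prop^V(\kappa)\geq\min\{o_\prop^{V'}(\kappa),(\kappa^+)^V\}.
\]
In particular, $o_\prop^V(\kappa)\geq o_\prop^{V'}(\kappa)$ if $(\kappa^+)^V$ is a cardinal of $V'$, and also if $o_\prop^V(\kappa)<(\kappa^+)^V$.
\end{theorem}

This is Theorem~1.4 of \cite{CGH}, with two changes.\footnote{All references to the contents of \cite{CGH} are to its arXiv version.} First, for Ramsey cardinals that theorem assumes that $V$ is closed under countable sequences in $V'$, and Question~4.8 of \cite{CGH} asks whether the assumption can be dropped. Theorem~\ref{th:main} shows that it can. Second, the inequality is stated in \cite{CGH} without the term $(\kappa^+)^V$. The argument there needs each ordinal below $o_\prop^{V'}(\kappa)$ to have size at most $\kappa$ in $V$, and the term cannot be omitted.

\begin{theorem}\label{th:sharp}
If $\kappa$ is supercompact, then there is a forcing extension $V'$ with no new countable sequences which satisfies the hypotheses of Theorem~\ref{th:main} and has $o_\prop^{V'}(\kappa)>o_\prop^V(\kappa)$ for all three properties $\prop$.
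\end{theorem}

The proof of Theorem~\ref{th:main} has two steps. Call $S\subseteq\kappa$ \emph{positive} if the $\prop$-measures containing $S$ form a witness collection. We show first that $o_\prop(\kappa)>\beta$ is equivalent to the positivity of a set defined from the ranks below $\kappa$. We then show that a set in $V$ which is positive in $V'$ is positive in $V$. The theorem follows by induction on $\kappa$.

This removes three parts of the original proof. Since we induct on $\kappa$, elementarity carries the inductive hypothesis into ultrapowers, and no induction over auxiliary models or pairs of models is needed. Diagonal intersections replace the good indiscernibles, the product ultrafilters and the second, certified, rank. Finally, we compare only the subsets of $\kappa$ in the models involved. This avoids the alternating cover construction of length $\delta$ and the ensuing proof that the whole target model belongs to $V$. Countable closure is replaced by the observation that an unbounded intersection of countably many subsets of $\kappa$ from $V$ has an unbounded subset in $V$.

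We assume no result of \cite{CGH}, but we keep several of its ideas: certified measures, elementary $\omega$-chains, the model $j(V_\kappa^V)$, and the definability argument for super Ramsey cardinals. The positive sets are those of the ideals studied by Holy and L\"ucke \cite{HL21}. Induction on $\kappa$ is used for the ordinary Mitchell rank in \cite{Car26}. The covering argument in Section~\ref{sec:strong} adapts one of Hamkins \cite{Ham03}, and trees of finite chains were used by Gitman and Welch \cite{GW11} for downward absoluteness to $L$.

The last section applies the same method to the soft killing theorem of \cite{CGH}, which builds on \cite{Car15}. It is not needed for Theorem~\ref{th:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Measures and their ultrapowers}
Let $\kappa$ be inaccessible. (At other ordinals there are no witness collections, and the rank is $0$.) A \emph{weak $\kappa$-model} is a transitive model of $\ZFC^-$ of size $\kappa$ with $\kappa$ as an element. It is a \emph{$\kappa$-model} if it is closed under sequences of length less than $\kappa$. For a transitive $M\models\ZFC^-$, an \emph{$M$-ultrafilter} is an ultrafilter $U$ on $\pset(\kappa)\cap M$ which contains the tails of $\kappa$ and is closed under diagonal intersections of sequences in $M$. It is \emph{weakly amenable} if $x\cap U\in M$ whenever $x\in M$ has size at most $\kappa$ in $M$. It is \emph{$\omega_1$-intersecting} if any countably many of its members have a common element. Their intersection is then unbounded, since we may include a tail among them.

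Let $M$ be a weak $\kappa$-model with $V_\kappa\in M$ in which every set has size at most $\kappa$. A weakly amenable $M$-ultrafilter $U$ is
\begin{itemize}
\item a \emph{Ramsey measure} if it is $\omega_1$-intersecting;
\item a \emph{strong Ramsey measure} if $M$ is a $\kappa$-model;
\item a \emph{super Ramsey measure} if $M$ is a $\kappa$-model and $M\prec\her\kappa$.
\end{itemize}
Each condition implies the preceding one. The model $M=M_U$ is determined by $U$: its elements are the sets coded, through pairing and the Mostowski collapse, by members of $U$ and their complements. By the same coding, a witness collection has an $a$-good member for every $a\in\her\kappa$. From now on we fix $\prop$, say \emph{measure} for $\prop$-measure, and write $o$ for $o_\prop$.

We use the standard facts about ultrapowers (see \cite{Git11}). A measure $U$ gives an elementary embedding $j\colon M_U\to N_U$ with critical point $\kappa$, where $N_U$ is transitive of size $\kappa$, and $X\in U$ if and only if $\kappa\in j(X)$. Weak amenability amounts to the two models having the same subsets of $\kappa$, so $M_U=\her\kappa^{N_U}$. The set $M_U^*=j(V_\kappa)$ is a transitive model of $\ZFC$. It is the rank initial segment of $N_U$ at the inaccessible $j(\kappa)$, so the two agree about measures, positive sets and the rank of $\kappa$.

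If $\U\mless\W$, then each $M_W$ with $W\in\W$ has as an element some $M_U$ with $U\in\U$. The least height of a model therefore drops, which is why $\mless$ is well-founded.

\subsection{Chains}
For an unbounded $J\subseteq\kappa$, let $F_J$ be the filter of subsets of $\kappa$ that contain a tail of $J$. It is countably complete, as $\kappa$ is regular. A measure is \emph{certified} if it is contained in some $F_J$.

A \emph{$J$-chain} is a sequence $M_0\prec M_1\prec\cdots$ of weak $\kappa$-models, of length at most $\omega$, such that each $F_J\cap M_n$ is an $M_n$-ultrafilter, and $M_n$ and $F_J\cap M_n$ are elements of the next model if there is one. Suppose that $\overline M$ is the union of an infinite $J$-chain. Then $M_0\prec\overline M$, and $F_J\cap\overline M$ is an $\omega_1$-intersecting $\overline M$-ultrafilter. It is weakly amenable, because $x\in M_n$ implies $x\cap F_J\in M_{n+1}$. Hence it is a certified Ramsey measure, provided that $V_\kappa\in M_0$ and every set in $M_0$ has size at most $\kappa$ there.

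\begin{lemma}\label{le:chain}
Let $M=\her\kappa^N$, where $N$ is a transitive model of $\ZFC$ with $\kappa\in N$. Let $U$ be a weakly amenable $\omega_1$-intersecting $M$-ultrafilter, and let $a\in M$. There are $M_n\in M$ and $D_n\in U$, for $n<\omega$, with $a\in M_0\prec M$, such that for every unbounded $J\subseteq\bigcap_nD_n$ the sequence $\la M_n\mid n<\omega\ra$ is a $J$-chain and $F_J\cap M_n=U\cap M_n$.
\end{lemma}

\begin{proof}
By the L\"owenheim--Skolem theorem in $N$, each element of $M$ belongs to a weak $\kappa$-model which is both an element and an elementary submodel of $M$. Using weak amenability, choose such models $M_n$ with $a\in M_0$ and $M_n,U\cap M_n\in M_{n+1}$. Let $D_n\in U$ be the diagonal intersection of an enumeration in $M$ of $U\cap M_n$. Every member of $U\cap M_n$ contains a tail of $D_n$, so $U\cap M_n\subseteq F_J\cap M_n$. Equality holds because $U\cap M_n$ is an $M_n$-ultrafilter and $F_J$ is a proper filter.
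\end{proof}

\begin{corollary}\label{cor:certified}
Every $a$-good Ramsey measure $U$ has a subset which is an $a$-good certified Ramsey measure, and whose model is the union of an infinite $J$-chain.
\end{corollary}

\begin{proof}
Apply the lemma to $N=M_U^*$ and the pair $\la a,V_\kappa\ra$, with $J=\bigcap_nD_n$.
\end{proof}

\section{The M-order and positive sets}\label{sec:rank}

For a measure $U$ on $\kappa$, let $\rho(U)=o(\kappa)^{N_U}$. This ordinal is less than $\kappa^+$, and it has the same value in all transitive models of $\ZFC$ in which $U$ is a measure.

The letter $E$ will denote a reflexive well-ordering of a subset of $\kappa$. Write $E\restrict\xi$ for $E\cap(\xi\times\xi)$, and put
\[
S_E=\{\xi<\kappa\mid o(\xi)\geq\ot(E\restrict\xi)\}.
\]
This set is definable over $\la V_\kappa,\in,E\ra$, so it belongs to $M_U$ whenever $E$ does. Since $j(E)\restrict\kappa=E$, every $E$-good measure $U$ satisfies
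\begin{equation}\label{eq:los}
S_E\in U\iff\rho(U)\geq\ot(E).\tag{$*$}
\end{equation}
Note also that if $S$ is positive and $S\setminus T$ is bounded, where $T\subseteq\kappa$, then $T$ is positive: a $T$-good measure containing $S$ contains $T$.

An ultrapower can be mistaken about which filters are measures. The next lemma shows that it always has enough real ones.

\begin{lemma}\label{le:real}
Let $U$ be a measure and let $S$ be positive in $N_U$. For every $a\in M_U$ there is an $a$-good $W\in M_U$ which contains $S$ and is a measure both in $N_U$ and in $V$.
\end{lemma}

\begin{proof}
In $M_U^*$, choose an $a$-good measure $W$ containing $S$. Then $W,M_W\in M_U$. In the strong case, every sequence of fewer than $\kappa$ elements of $M_W$ lies in $M_U$, so $M_W$ really is a $\kappa$-model. In the super case we also have $M_W\prec M_U\prec\her\kappa$. In the Ramsey case, apply Corollary~\ref{cor:certified} in $M_U^*$ to shrink $W$ to an $\la a,S\ra$-good certified measure. This still contains $S$, and it is $\omega_1$-intersecting in $V$ because it is certified.
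\end{proof}

\begin{theorem}\label{th:rank}
The following hold for all $\kappa$ and all ordinals $\beta$.
\begin{enumerate}
\item A witness collection $\U$ has $o(\U)\geq\beta$ if and only if $\rho(U)\geq\beta$ for all $U\in\U$.
\item $o(\kappa)>\beta$ if and only if for every $A\subseteq\kappa$ there is an $A$-good measure $U$ with $\rho(U)\geq\beta$.
\item $o(\kappa)\leq\kappa^+$, and $o(\kappa)>\ot(E)$ if and only if $S_E$ is positive.
\end{enumerate}
\end{theorem}

\begin{proof}
At any $\kappa$, statement (2) follows from (1) by the definition of $o(\kappa)$, and (3) follows from (2) by \eqref{eq:los} and $\rho(U)<\kappa^+$. We prove (1) by induction on $\kappa$, which we may take to be inaccessible. By the inductive hypothesis, $V_\kappa$ satisfies the theorem. By elementarity, so does $M_U^*$ for every measure $U$ on $\kappa$. Now induct on $\beta$.

Suppose that $o(\U)\geq\beta$, and let $U\in\U$ and $\gamma<\beta$. Take $\W\mless\U$ with $o(\W)\geq\gamma$, so that $\rho(W)\geq\gamma$ for all $W\in\W$. By Definition~\ref{def:order}(1), the model $M_U^*$ has, for each of its $A\subseteq\kappa$, an $A$-good measure $W$ with $\rho(W)\geq\gamma$. Statement (2) in $M_U^*$ gives $\rho(U)>\gamma$.

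Conversely, suppose that $\rho(U)\geq\beta$ for all $U\in\U$, and let $\gamma<\beta$. Let $\W$ consist of the measures $W\in\bigcup_{U\in\U}N_U$ with $\rho(W)\geq\gamma$. Given $U\in\U$, statement (3) in $M_U^*$ provides an $E\in M_U$ of order type $\gamma$ with $S_E$ positive in $N_U$. By Lemma~\ref{le:real} and \eqref{eq:los}, for each $A\subseteq\kappa$ in $M_U$ some $W\in\W\cap N_U$ is an $\la A,E\ra$-good measure in $N_U$. Every $A\subseteq\kappa$ lies in some such $M_U$, so $\W$ is a witness collection, and $\W\mless\U$. Inductively $o(\W)\geq\gamma$, and hence $o(\U)>\gamma$.
\end{proof}

\section{Ranks descend from extensions with cover and approximation properties}

\begin{definition}[Hamkins \cite{Ham03}]
Let $V\subseteq V'$ be transitive models of $\ZFC$ with the same ordinals, and let $\delta$ be a cardinal of $V'$. Call $x\in V$ \emph{small} if $|x|^V<\delta$. The pair has
\begin{enumerate}
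\item the \emph{$\delta$-cover property} if each $X\in V'$ with $X\subseteq V$ and $|X|^{V'}<\delta$ is contained in a small set;
\item the \emph{$\delta$-approximation property} if $V$ contains each $X\in V'$ such that $X\subseteq V$ and $X\cap x\in V$ for all small $x$.
\end{enumerate}
\end{definition}

Fix a pair with both properties, with $\delta$ regular in $V'$. We may assume that $\delta$ is uncountable, since $\omega$-approximation gives $V=V'$ by $\in$-induction.

\begin{theorem}\label{th:positive}
Let $\kappa>\delta$. If a subset $S$ of $\kappa$ belongs to $V$ and is positive in $V'$, then it is positive in $V$.
\end{theorem}

Here $\kappa$ is inaccessible in $V'$, and so in $V$. Fix $A\subseteq\kappa$ in $V$. We must find in $V$ an $A$-good measure containing $S$. In $V'$, choose an $\la A,V_\kappa^V\ra$-good measure $W$ containing $S$, with ultrapower map $j$, and put
\[
N=j(V_\kappa^V),\qquad M=\her\kappa^N,\qquad U=W\cap M.
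\]
The pair $V_\kappa^V\subseteq V_\kappa^{V'}$ inherits both properties. Indeed, a subset of $V_\kappa^V$ lying in $V_\kappa^{V'}$ is contained in some $V_\alpha^V$ with $\alpha<\kappa$, and we can intersect small sets with $V_\alpha^V$. By elementarity, $N\subseteq M_W^*$ is a pair of transitive $\ZFC$ models with the $\delta$-cover and $\delta$-approximation properties. Since $j$ fixes $V_\kappa^{V'}$ pointwise, $V_\kappa^N=V_\kappa^V$, and this set belongs to $M$.

\begin{lemma}\label{le:trace}
The subsets of $\kappa$ in $M$ are exactly those in $V\cap M_W$. Moreover, $M\subseteq\her\kappa^V\cap M_W$, and $U$ is a weakly amenable $M$-ultrafilter.
\end{lemma}

\begin{proof}
Subsets of $\kappa$ of size less than $\delta$ are bounded. So, by approximation, a set $X\subseteq\kappa$ in $V'$ belongs to $V$ if and only if
\begin{equation}\label{eq:segments}
X\cap\xi\in V_\kappa^V\text{ for all }\xi<\kappa.\tag{$**$}
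\end{equation}
By approximation for $N\subseteq M_W^*$, the same condition determines whether a set $X\subseteq\kappa$ in $M_W^*$ belongs to $N$. As $M_W^*$ and $M_W$ have the same subsets of $\kappa$, this proves the first assertion. Decoding gives $M\subseteq\her\kappa^V\cap M_W$, and it follows that $U$ is an $M$-ultrafilter.

For weak amenability, let $\la X_i\mid i<\kappa\ra\in M$ be a sequence of subsets of $\kappa$. It lies in $V$, so $\{i<\xi\mid\xi\in X_i\}\in V_\kappa^V$ for every $\xi<\kappa$. Applying $j$ and taking $\xi=\kappa$, we get $\{i<\kappa\mid X_i\in U\}\in N$.
\end{proof}

In particular, $A\in M$ and $S\in U$.

\subsection{The strong and super cases}\label{sec:strong}

\begin{proof}[Proof of Theorem~\ref{th:positive} for strong and super Ramsey measures]
We first show that $U\in V$. Let $x\in V$ be small. As $M_W$ is a $\kappa$-model in $V'$, the set $x\cap U$ belongs to $M_W$ and has size less than $\delta$ there. The cover property of $N\subseteq M_W^*$ gives a set $y\in N$ of size less than $\delta$ in $N$ with $x\cap U\subseteq y\subseteq\pset(\kappa)$. Then $y\in M$, so $y\cap U\in M\subseteq V$, and
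\[
x\cap U=x\cap(y\cap U)\in V.
\]
By approximation $U\in V$, and by decoding $M\in V$.

In $V$, the model $M$ is closed under sequences of length less than $\kappa$. To see this, replace the terms of such a sequence by codes in $\pset(\kappa)\cap M$, and combine these into one subset of $\kappa$. That subset is in $V$, and it is in $M_W$ by closure, so it is in $M$.

Working in $V$, where $\kappa^{<\kappa}=\kappa$, take $\la\overline M,\in,\overline U\ra\prec\la M,\in,U\ra$ of size $\kappa$, closed under sequences of length less than $\kappa$, with $\kappa\cup\{\kappa,V_\kappa,A,S\}\subseteq\overline M$. It is transitive, since every set in $M$ has size at most $\kappa$ there. By elementarity, $\overline U$ is an $A$-good strong Ramsey measure containing $S$.

In the super case, consider the formula ``$z$ is coded by some $X\subseteq\kappa$ satisfying \eqref{eq:segments}'', with parameter $V_\kappa^V$. It defines $\her\kappa^V$ in $\her\kappa^{V'}$, and it defines $M$ in $M_W$. Since $M_W\prec\her\kappa^{V'}$, relativizing to this formula gives $M\prec\her\kappa^V$. So $\overline U$ is a super Ramsey measure in $V$.
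\end{proof}

\subsection{The Ramsey case}
Here we do not show that $U$ belongs to $V$. Instead we find a set $J\in V$ which certifies enough of it.

\begin{proof}[Proof of Theorem~\ref{th:positive} for Ramsey measures]
In $V'$, the filter $U\subseteq W$ is $\omega_1$-intersecting. Apply Lemma~\ref{le:chain} there with $a=\la V_\kappa^V,A,S\ra$, obtaining models $M_n$ and sets $D_n$. Each of them belongs to $\her\kappa^V$.

Cover $\{D_n\mid n<\omega\}$ by a small family $Y\in V$ of subsets of $\kappa$. Call two ordinals below $\kappa$ equivalent if they lie in the same members of $Y$. The equivalence classes belong to $V$, and there are at most $2^{|Y|}<\kappa$ of them. The unbounded set $\bigcap_nD_n$ is a union of classes. As $\kappa$ is regular in $V'$, one of these classes is unbounded. Call it $J$.

In $V$, form the tree of finite $J$-chains that begin with $M_0$. The sequence $\la M_n\mid n<\omega\ra$ gives an infinite branch in $V'$. By absoluteness of well-foundedness, there is an infinite branch in $V$. Let $\overline M$ be the union of its models. Then $F_J\cap\overline M$ is an $A$-good Ramsey measure in $V$, and it contains $S$ because $S\in U\cap M_0\subseteq F_J$.
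\end{proof}

\subsection{Comparing the ranks}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We induct on the ordinal $\kappa>\delta$. Let $\beta$ be less than both $o^{V'}(\kappa)$ and $(\kappa^+)^V$, and choose $E\in V$ of order type $\beta$. By Theorem~\ref{th:rank}, the set $S_E^{V'}$ is positive in $V'$. If $\xi\in S_E^{V'}$ and $\xi>\delta$, then the inductive hypothesis gives
\[
\ot(E\restrict\xi)\leq\min\{o^{V'}(\xi),(\xi^+)^V\}\leq o^V(\xi),
\]
so $\xi\in S_E^V$. Thus $S_E^V$ is positive in $V'$. It is positive in $V$ by Theorem~\ref{th:positive}, and so $o^V(\kappa)>\beta$ by Theorem~\ref{th:rank}.
\end{proof}

It remains to see that the term $(\kappa^+)^V$ is necessary. By Theorem~\ref{th:rank}(2), transitive models of $\ZFC$ with the same $\her\kappa$ give $\kappa$ the same rank. This yields a quick proof of the following fact from \cite{CGH}.

\begin{lemma}\label{le:measurable}
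If $\kappa$ is measurable, then $o(\kappa)=\kappa^+$.
\end{lemma}

\begin{proof}
Let $\mu$ be a normal ultrafilter on $\kappa$. Its restriction to any $\kappa$-model elementary in $\la\her\kappa,\in,\mu\ra$ is a super Ramsey measure, so every member of $\mu$ is positive. Suppose that $o(\kappa)<\kappa^+$, and take $E$ of order type $o(\kappa)$. The ultrapower of $V$ by $\mu$ has the same $\her\kappa$, so it also satisfies $o(\kappa)=\ot(E)$. Hence $S_E\in\mu$, and $o(\kappa)>\ot(E)$ by Theorem~\ref{th:rank}, a contradiction.
\end{proof}

A poset has a \emph{closure point} at $\eta$ if it factors as nontrivial forcing of size at most $\eta$ followed by ${\leq}\eta$-strategically closed forcing. Its extensions then have the $\eta^+$-cover and $\eta^+$-approximation properties \cite[Lemma~13]{Ham03}. Let $\delta_0$ be the least inaccessible cardinal.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
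Add a Cohen subset to $\delta_0$. Next use Laver's preparation \cite{Lav78}, started above $\delta_0$ so as to be ${\leq}\delta_0$-closed, to make the supercompactness of $\kappa$ indestructible by ${<}\kappa$-directed closed forcing. Finally, force with $\mathrm{Coll}(\kappa,\kappa^+)$. The whole poset is countably closed and has a closure point at $\delta_0$. In the extension $V'$, the cardinal $\kappa$ is still measurable and $(\kappa^+)^V$ is collapsed. By Lemma~\ref{le:measurable},
\[
o^{V'}(\kappa)=(\kappa^+)^{V'}>(\kappa^+)^V=o^V(\kappa).\qedhere
\]
\end{proof}

\section{Lowering the M-rank by forcing}

Positive sets also let us lower the rank by adding Cohen subsets, in place of the clubs added in \cite{CGH}.

\begin{theorem}\label{th:kill}
If $\beta<o(\kappa)$, then $o(\kappa)=\beta$ in some forcing extension. The extension preserves cofinalities if $2^\lambda=\lambda^+$ for every singular $\lambda<\kappa$ that is a limit of inaccessibles.
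\end{theorem}

In \cite{CGH}, preservation of cofinalities is asserted with no hypothesis on cardinal arithmetic. We have not been able to justify this at singular limit stages, for either iteration, and we do not claim it.

Given an inaccessible $\kappa>\delta_0$ and a well-ordering $E$, let $T$ consist of $\delta_0$ and the inaccessibles in $\kappa\setminus S_E$. Let $\p=\p(\kappa,E)$ be the Easton support iteration of length $\kappa+1$ which adds a Cohen subset to each member of $T\cup\{\kappa\}$. Let $G=G_\kappa*c$ be generic, where $c$ is the subset added to $\kappa$.

We use the usual facts about such iterations \cite{Cum10}. The poset $\p$ is countably closed and keeps $\kappa$ inaccessible. Its part beyond any stage $\xi$ is ${\leq}\xi$-closed, so it has a closure point at $\delta_0$. If $o(\kappa)>0$, then $\kappa$ is Mahlo, so $\p_\kappa$ is $\kappa$-cc and we may assume that $\p\subseteq V_\kappa$. In this case, if $M$ is a $\kappa$-model with $\p\in M$, then $M[G]$ is a $\kappa$-model in $V[G]$.

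The next lemma is a standard lifting argument. Its Ramsey case uses techniques of Gitman and Johnstone (see \cite{CG15} and \cite[Section~2.2]{CGH}).

\begin{lemma}\label{le:lift}
Every positive $R\subseteq T$ remains positive in $V[G]$.
\end{lemma}

\begin{proof}
Let $\dot A\in\her\kappa$ name a subset of $\kappa$. Take an $\la\dot A,\p,T\ra$-good measure $U$ containing $R$, with ultrapower map $j\colon M\to N$. In the Ramsey case, use Corollary~\ref{cor:certified} to arrange that $M=\bigcup_nM_n$ with each $M_n\in M$. As $\kappa\in j(T)$, we have $j(\p)\cong\p*\dot\q$, where $\q$ is ${\leq}\kappa$-closed in $N[G]$.

We build in $V[G]$ an $N[G]$-generic $K\subseteq\q$, starting from the condition that places $c$ at coordinate $j(\kappa)$. In the strong and super cases $N$, and hence $N[G]$, is a $\kappa$-model, so we can meet the dense sets one at a time. In the Ramsey case, $N$ is the union of the sets $Z_n=\{j(f)(\kappa)\mid f\in M_n\text{ is a function on }\kappa\}$. Applying $j$ to an enumeration of these functions shows that $Z_n$ belongs to $N$ and has size at most $\kappa$ there. So at step $n$ we can meet all dense open sets with a name in $Z_n$.

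Now $j$ lifts to $j\colon M[G]\to N[G][K]$. These models have the same subsets of $\kappa$, because $\q$ adds none and the nice $\p$-names for them in $N$ belong to $M$. The derived $M[G]$-ultrafilter $W$ is therefore weakly amenable, and it contains $R$. Also $M[G]$ contains $\dot A_G$ and $V_\kappa^{V[G]}=V_\kappa[G_\kappa]$, and its sets have size at most $\kappa$ there. This settles the strong case. In the super case, $M\prec\her\kappa$ gives $M[G]\prec\her\kappa[G]=\her\kappa^{V[G]}$.

In the Ramsey case, suppose that some $X_n\in W$, for $n<\omega$, have empty intersection. Choose names $\dot X_n\in M$. The sequence of names is in $V$ by countable closure, and some $p\in G$ forces $\bigcap_n\dot X_n=\emptyset$. Choose descending conditions $j(f_n)(\kappa)\in G*K$ below $j(p)$ which force $\kappa\in j(\dot X_n)$, where $f_n\in M$. The sequence of the $f_n$ is also in $V$. As $U$ is $\omega_1$-intersecting, there is a $\xi$ such that the conditions $f_n(\xi)$ descend below $p$ and force $\xi\in\dot X_n$. A lower bound for them contradicts the choice of $p$.
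\end{proof}

\begin{lemma}\label{le:exact}
If $\gamma<o(\kappa)$ and $a\in\her\kappa$, then some $a$-good measure $U$ has $\rho(U)=\gamma$.
\end{lemma}

\begin{proof}
Among the $a$-good measures with $\rho(U)\geq\gamma$, choose one with $M_U$ of least height. If $\rho(U)>\gamma$, then Theorem~\ref{th:rank}(3) in $M_U^*$, Lemma~\ref{le:real} and \eqref{eq:los} give another such measure inside $M_U$, contradicting minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kill}]
We first show by induction on $\kappa$, for all $E$, that
\[
o^{V[G]}(\kappa)\geq\min\{o^V(\kappa),\ot(E)\}.
\]
Let $\gamma$ be below this minimum, and let $E'$ have order type $\gamma$. The set $R=(T\cap S_{E'}^V)\setminus\{\delta_0\}$ belongs to every $\la E,E'\ra$-good measure $U$ with $\rho(U)=\gamma$. So it is positive in $V$ by Lemma~\ref{le:exact}, and in $V[G]$ by Lemma~\ref{le:lift}. For $\xi\in R$ we have $o^V(\xi)<\ot(E\restrict\xi)$ and $\p_{\xi+1}=\p(\xi,E\restrict\xi)$, and the later stages do not change $\her\xi$. Inductively, then, $o^{V[G]}(\xi)\geq o^V(\xi)$. Hence $R\subseteq S_{E'}^{V[G]}$, and $o^{V[G]}(\kappa)>\gamma$.

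Now take $E$ of order type $\beta<o^V(\kappa)$, and suppose that $o^{V[G]}(\kappa)>\beta$. As in the proof of Theorem~\ref{th:main}, the set $S_E^V$ is positive in $V[G]$. Choose there a $\la V_\kappa^V,G_\kappa,c\ra$-good measure containing it, with ultrapower map $j$. For each inaccessible $\xi\in S_E^V$ above $\delta_0$, stage $\xi$ is trivial, so $c\cap\xi\in V[G_\xi]$. Thus $c\cap\xi$ is the value under $G_\xi=G_\kappa\cap V_\xi$ of a name $\tau\subseteq V_\xi$ in $V_\kappa^V$. By \L o\'s's theorem, $c$ is the value under $G_\kappa$ of a name $\tau\subseteq V_\kappa$ in $j(V_\kappa^V)$. Lemma~\ref{le:trace} gives $\tau\in V$. So $c\in V[G_\kappa]$, contrary to genericity. Therefore $o^{V[G]}(\kappa)=\beta$.

Finally, assume the hypothesis on cardinal arithmetic, and let $\eta$ be regular. The iteration through stage $\eta$ then has a dense subset of size at most $\eta$, and the remainder adds no $\eta$-sequences. So no larger regular cardinal acquires cofinality $\eta$.
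\end{proof}

\begin{question}
Is the hypothesis on cardinal arithmetic needed to obtain a cofinality-preserving extension in Theorem~\ref{th:kill}?
\end{question}

\end{document}
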